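\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\tr}{\mathrm{Tr}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\si}{\sigma}
\newcommand{\Om}{\Omega}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[prop]{Remark}

\begin{document}

\title{Regge and Katz symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Regge symmetry from $\SU(2)$ to arbitrary irreducible representations of the unitary groups, allowing multiplicities, any number of tensor factors and $q$-deformation. We then use Katz's middle convolution, the higher rank form of the Okamoto symmetry, to show that every non-trivial matrix of $\SU(N)$ $6j$-symbols with one degree of freedom is an explicit matrix of $\SU(2)$ $6j$-symbols.
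\end{abstract}

\maketitle

\section{Introduction}

The $6j$-symbols of a compact group compare two ways of decomposing a product of three irreducible representations. For $\SU(2)$ they depend on six integers, usually pictured as the edge lengths of a tetrahedron. Regge \cite{Reg} found that they have a symmetry which is not a relabelling of the tetrahedron:
\begin{equation}\label{eq:regge}
\left\{\begin{matrix} a&b&e\\c&d&f\end{matrix}\right\}
=\left\{\begin{matrix} p-a&p-b&e\\p-c&p-d&f\end{matrix}\right\},
\qquad p=\frac{a+b+c+d}{2}.
\end{equation}
Boalch \cite{Bo} identified this operation on tetrahedra with the Okamoto symmetry of Painlev\'e VI, and was led to a conceptual proof of \eqref{eq:regge}. He first equates the $\SU(2)$ symbols with the $\SU(3)$ symbols of three symmetric powers, and then dualises a representation of $\SU(3)$. He also suggested that the argument should survive $q$-deformation.

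In rank one the symmetry has since been studied geometrically \cite{AI} and over local fields \cite{VW}. In higher rank much less is known. Morozov and Sleptsov \cite{MS} recorded the counterpart of \eqref{eq:regge} for $U_q(\mathfrak{sl}_N)$ as unknown. For symmetric powers and their duals there are closed formulae \cite{NRZ,MMS}, and for these representations Alekseev, Morozov and Sleptsov \cite{AMS1,AMS2} obtained Regge-type symmetries and a relation with the symbols of $U_q(\mathfrak{sl}_2)$. For general representations, other symmetries have been predicted \cite{LS} from the eigenvalue hypothesis of \cite{IMMM}, which asserts that the normalised eigenvalues of the $R$-matrices determine the $6j$-symbols. It has been verified for $\mathfrak{sl}_2$ and for certain small matrices (see \cite{LS,LNSS}).

Our aim is to free both of Boalch's steps from the restriction to symmetric powers.

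The second step becomes Theorem \ref{thm:regge}. Place arbitrary Young diagrams in rectangles of a common width $p$, with heights that add under tensor product. Then replacing every diagram by its complement preserves all the $6j$-symbols, classical and quantum. The resulting equality of Littlewood--Richardson numbers is in \cite{BOR}, and our proof follows the pattern of \cite{Bo}.

The first step becomes Theorem \ref{thm:main}, which is the main result. Say that four highest weights have \emph{one degree of freedom} if, when they are all multiplied by $k$, the multiplicity grows at most linearly in $k$. We show that their $6j$-symbols are then either trivial or equal to those of $\SU(2)$, with explicit labels. No assumption is made on the rank or on the shapes of the diagrams, and the growth condition is sharp. This covers the cases treated in \cite{Bo,NRZ,MMS,AMS1,AMS2} and proves the eigenvalue hypothesis for the whole class.

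We begin by fixing notation for the $6j$-symbols. Next we describe the classical side, where the Okamoto symmetry is replaced by Katz's middle convolution. The last two sections prove the two theorems.

\section{Background}

Let $G=\GL_N(\C)$. For a dominant weight $\la\in\Z^N$ let $V_\la$ be the irreducible representation of $G$, with a $\mathrm{U}(N)$-invariant Hermitian form. The multiplicity space
$$M=M(\la;\mu^1,\dots,\mu^n):=\Hom_G(V_\la,V_{\mu^1}\otimes\cdots\otimes V_{\mu^n})$$
has a Hermitian form, given by $f^*g=\langle f,g\rangle\,\mathrm{id}$. For $I\subset\{1,\dots,n\}$, decomposing $\bigotimes_{i\in I}V_{\mu^i}$ into isotypic parts gives an orthogonal decomposition
$$M=\bigoplus_\nu M^I_\nu .$$
We call the $M^I_\nu$ the \emph{coupling spaces}, and call $\nu$ an \emph{intermediate weight} if $M^I_\nu\neq0$.

Let $\Om_{ij}$ denote $\sum_{r,s}E_{rs}\otimes E_{sr}$ acting in the factors $i$ and $j$. This Casimir operator is self-adjoint on $M$, and acts on $M^{ij}_\nu$ by the integer
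\begin{equation}\label{eq:cas}
\tfrac12\bigl(\cC(\nu)-\cC(\mu^i)-\cC(\mu^j)\bigr),\qquad \cC(\nu):=(\nu,\nu+2\rho),
\end{equation}
where $\rho$ is half the sum of the positive roots.

Now take $n=3$, so that $\Om_{12}+\Om_{23}+\Om_{13}$ is a scalar on $M$. Choose unit vectors
$$f_1\in M(\nu;\mu^1,\mu^2),\quad f_2\in M(\la;\nu,\mu^3),\quad
g_1\in M(\eta;\mu^2,\mu^3),\quad g_2\in M(\la;\mu^1,\eta).$$
We use the unitary normalisation (the $U$ of \cite{Bo}), in which the $6j$-symbol is the pairing of $(1\otimes g_1)g_2$ with $(f_1\otimes1)f_2$ in $M$. For $\SU(2)$ we label $\mathrm{Sym}^a\C^2$ by $a$, and write $M_{abcd}$ for the multiplicity space of $d$ in $a\otimes b\otimes c$.

The quantum symbols are controlled by the same data. Let $0<q<1$ and $\hbar=(\log q)/\pi i$. For self-adjoint $A,B$ let $\Phi(A,B)$ be Drinfeld's associator, the connection matrix between the normalised solutions at $0$ and $1$ of $\psi'=\hbar(A/z+B/(z-1))\psi$. By the unitary form \cite[Theorem 1.1]{NT} of the theorem of Drinfeld and Kazhdan--Lusztig, the representation category of $U_q(\mathfrak{sl}_N)$ is unitarily equivalent to that of $\SU(N)$ with this associator. So, in corresponding orthonormal bases, the quantum $6j$-symbols are
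\begin{equation}\label{eq:q6j}
\bigl\langle (1\otimes g_1)g_2,\ \Phi(\Om_{12},\Om_{23})\,(f_1\otimes 1)f_2\bigr\rangle .
\end{equation}
Adding scalars to $A$ and $B$ does not change $\Phi(A,B)$. Hence \emph{a unitary isomorphism which matches coupling bases, and matches the $\Om_{ij}$ up to additive scalars, preserves the $6j$-symbols for all $0<q\le 1$.}

\section{Regge and Katz}

We first recall the classical operation which Theorem \ref{thm:regge} quantises (it is used, for instance, in \cite{KRS}). Let $A_1,\dots,A_n$ be positive semidefinite $N\times N$ matrices with $\operatorname{rank}A_i\le m_i$ and $\sum A_i=p>0$. Put $m=\sum m_i$, write $A_i=u_iu_i^*$ with $u_i$ of size $N\times m_i$, and set $u=(u_1|\cdots|u_n)$. Then $u^*u$ is $p$ times a projection of rank $N$, so
$$p-u^*u=\bar u^*\bar u$$
for a matrix $\bar u=(\bar u_1|\cdots|\bar u_n)$ with $m-N$ rows. The matrices $\bar A_i=\bar u_i\bar u_i^*$ again sum to $p$. If $m_i=\operatorname{rank}A_i$, the $-\bar A_i$ are the residues of the middle convolution \cite{Ka,DR}, with parameter $-p$, of the Fuchsian system with residues $A_i$.

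For a subset $I$ put $m_I=\sum_{i\in I}m_i$. The non-zero eigenvalues of $\sum_{i\in I}A_i$ are those of the corresponding principal $m_I\times m_I$ block of $u^*u$. So, after padding with zeros, the spectrum of every partial sum is transformed by
\begin{equation}\label{eq:comp}
(\nu_1,\dots,\nu_{m_I})\ \longmapsto\ (p-\nu_{m_I},\dots,p-\nu_1).
\end{equation}
For $N=2$, $n=4$ and $m_i=1$ this is the action \eqref{eq:regge} on tetrahedra, as in \cite[Theorem 2]{Bo}.

For Theorem \ref{thm:main} we need the nilpotent limit of the same operation, which is easiest to describe with quivers (cf.\ \cite{CB}). Take a tree with a central vertex $0$ and four legs. A \emph{star} $S$ consists of a finite-dimensional vector space $S_v$ at each vertex and a map $t_{uv}:S_v\to S_u$ for each ordered pair of neighbours, such that $\sum_u t_{vu}t_{uv}=0$ for all $v$. Its \emph{residues} are $A_i=t_{0v_i}t_{v_i0}$, where $v_i$ is the first vertex of the $i$th leg. They sum to zero, and the relations along the legs make them nilpotent. Put
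$$\si_{ij}=\tr(A_iA_j),\qquad \tau=\tr(A_1[A_2,A_3]).$$
Since $\tr A_i^2=0$, we have $\si_{12}+\si_{23}+\si_{13}=0$ and $\si_{12}=\si_{34}$, and all the $\si_{ij}$ vanish as soon as one residue does. For a dimension vector $\beta$ let
$$\chi(\beta)=\sum_v\beta_v^2-\sum_{\text{edges }uv}\beta_u\beta_v .$$

\begin{lem}\label{lem:star}
Let $\beta$ be indivisible with $\chi(\beta)=0$. Consider the stars of dimension $\beta$ which have only scalar endomorphisms and have $\si_{12}\ne0$. They all satisfy
\begin{equation}\label{eq:cubic}
\tau^2=-4\,\si_{12}\,\si_{23}\,\si_{13}.
\end{equation}
Moreover they fall into finitely many constructible, isomorphism-invariant classes, in each of which $(\si_{12},\si_{23},\tau)$ determines the star up to isomorphism.
\end{lem}

\begin{proof}
We run Katz's algorithm, using the reflection functors of preprojective algebras (see e.g.\ \cite{BK}). At a vertex $v$ put $T=\bigoplus_{u\sim v}S_u$. The maps at $v$ assemble into
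$$S_v\xrightarrow{\ \mathrm{out}\ }T\xrightarrow{\ \mathrm{in}\ }S_v,\qquad \mathrm{in}\circ\mathrm{out}=0 .$$
Either $\mathrm{in}$ is surjective or $\mathrm{out}$ is injective. Otherwise the one-dimensional star at $v$ would be both a quotient and a subobject of $S$, giving a non-scalar endomorphism.

If $\mathrm{in}$ is surjective, replace $S_v$ by $\ker(\mathrm{in})$, with the inclusion as new outgoing map and $\mathrm{out}\circ\mathrm{in}$ as new incoming map. If $\mathrm{out}$ is injective, replace $S_v$ by $\operatorname{coker}(\mathrm{out})$ in the dual way. These two operations are mutually inverse equivalences between the stars with $\mathrm{in}$ surjective and those with $\mathrm{out}$ injective. Both leave the endomorphism $\mathrm{out}\circ\mathrm{in}$ of $T$ unchanged. A closed path of positive length can be based away from $v$, so its trace is unchanged too. In particular $\si_{ij}$ and $\tau$ are preserved. The dimension $\beta_v$ is replaced by $\dim T-\beta_v$, which preserves $\chi$ and indivisibility.

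Reflect at a vertex with $2\beta_v>\dim T$ for as long as there is one. The total dimension drops, so the process stops. The sequence of vertices may be chosen to depend only on $\beta$. We sort the stars into classes according to which of the two operations is used at each step; these are rank conditions.

The final dimension vector has connected support, has $\chi=0$, and satisfies $2\beta_v\le\dim T$ everywhere. Since $2\chi(\beta)=\sum_v\beta_v(2\beta_v-\dim T)$, equality holds on the support. So the support is an affine Dynkin diagram and, by indivisibility, the dimension vector is its minimal imaginary root. A diagram of type $\widetilde E$ misses a leg, so one residue would vanish, contrary to $\si_{12}\neq0$. The type is therefore $\widetilde D_4$, and the final residues are nilpotent $2\times2$ matrices. They are non-zero as $\si_{12}=\si_{34}\ne0$, so they determine the final star. In a suitable basis
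$$A_1=\begin{pmatrix}0&1\\0&0\end{pmatrix},\quad
A_2=\begin{pmatrix}0&0\\ \si_{12}&0\end{pmatrix},\quad
A_3=\begin{pmatrix}\tau/2\si_{12}&\si_{23}/\si_{12}\\ \si_{13}&-\tau/2\si_{12}\end{pmatrix}.$$
Now $\det A_3=0$ gives \eqref{eq:cubic}, and undoing the reflections recovers $S$.
\end{proof}

\section{Regge symmetry in any rank}

Fix an integer $p\ge0$. If a Young diagram $\nu$ lies in a rectangle with $m$ rows and $p$ columns, write $\bar\nu=(p-\nu_m,\dots,p-\nu_1)$ for its complement, as in \eqref{eq:comp}.

\begin{thm}\label{thm:regge}
Let $\mu^i$ lie in the $m_i\times p$ rectangle for $i=1,\dots,n$, and let $\la$ lie in the $m\times p$ rectangle, where $m=\sum m_i$. There are unitary isomorphisms
$$R:M(\la;\mu^1,\dots,\mu^n)\longrightarrow M(\bar\la;\bar\mu^1,\dots,\bar\mu^n),$$
where each side is formed in any rank at least the number of rows of its diagrams, such that:
\begin{enumerate}
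\item $R(\mathrm{id})=\mathrm{id}$, and $R\bigl((f_1\otimes\cdots\otimes f_l)g\bigr)=(Rf_1\otimes\cdots\otimes Rf_l)\,Rg$;
\item $R$ maps $M^I_\nu$ onto $M^I_{\bar\nu}$ for every subset $I$, the complement being taken in the $m_I\times p$ rectangle;
\item $R\,\Om_{ij}R^{-1}=\Om_{ij}+p\,m_im_j-m_i|\mu^j|-m_j|\mu^i|$.
\end{enumerate}
In particular, for $0<q\le1$, the $6j$-symbol \eqref{eq:q6j} is unchanged when its six diagrams are replaced by their complements and $f_1,f_2,g_1,g_2$ by their images under $R$.
\end{thm}

Taking $\la=(p^N)$ identifies the $\SU(N)$-invariants in $\bigotimes V_{\mu^i}$ with the $\SU(m-N)$-invariants in $\bigotimes V_{\bar\mu^i}$. This is the change of rank under middle convolution, and for $N=2$, $n=4$, $m_i=1$ it is \eqref{eq:regge}. The case $n=3$, $m_i=1$ contains the $\SU(3)$ symmetry of \cite{Bo}.

For an example with multiplicities take $m_i=2$ and $p=4$. The $8\times8$ recoupling matrix of $(2,1)^{\otimes3}\to(4,3,2)$ for $\SU(3)$ is then that of $(3,2)^{\otimes 3}\to(4,4,4,2,1)$ for $\SU(5)$.

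\begin{proof}
As in \cite{Bo} we combine Howe duality with the passage to a dual representation. We realise the latter by the Chevalley involution (cf.\ \cite{HM}), which avoids any need for multiplicity one.

Let $\cF_m=\mathrm{Sym}(\C^N\otimes\C^m)$ with its Fock form, so that $\cF_m=\bigotimes_i\cF_{m_i}$. For each $m$ fix a unitary isomorphism of $G\times\GL_m$-modules
$$\cF_m\cong\bigoplus_\la V_\la\otimes W_\la .$$
Here $W_\la$ is the irreducible $\GL_m$-module, and $\la$ has at most $\min(N,m)$ rows. Let $H=\prod\GL_{m_i}\subset\GL_m$ and $W_\mu=\boxtimes_i W_{\mu^i}$. Computing $\Hom_{G\times H}(V_\la\otimes W_\mu,\cF_m)$ in two ways gives a bijection
$$M(\la;\mu^1,\dots,\mu^n)\to\Hom_H(W_\mu,W_\la),\qquad f\mapsto\hat f,$$
characterised by $f\otimes1=1\otimes\hat f$ as maps into $\cF_m$. This equation shows that the bijection is unitary, and that it takes $(f_1\otimes\cdots\otimes f_l)g$ to $\hat g\,(\hat f_1\boxtimes\cdots\boxtimes\hat f_l)$. In $\cF_{m_I}$ the $V_\nu$-isotypic part is the $W_\nu$-isotypic part. So $f\in M^I_\nu$ exactly when the image of $\hat f$ is $W_\nu$-isotypic for the subgroup $\GL_{m_I}$. Note that $\Hom_H(W_\mu,W_\la)$ does not involve $N$.

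Let $\iota(g)=(g^T)^{-1}$. Twisting $W_\la$ by $\iota$ and by $\det^p$ gives $W_{\bar\la}$. For each pair $(m,\la)$ fix a unitary map $J_\la:W_\la\to W_{\bar\la}$ with $g\,J_\la=(\det g)^p\,J_\la\,\iota(g)$. Define $R$ by
$$\widehat{Rf}=J_\la\,\hat f\,(\boxtimes_i J_{\mu^i})^{-1}.$$
The right-hand side is $H$-equivariant, because $\iota$ preserves $H$ and $\det$ restricts to the product of the determinants. Clearly $R$ is unitary and invertible. In a composite the inner $J$'s cancel, which gives (1). Since $\iota$ also preserves $\GL_{m_I}$, the map $J_\la$ sends the $W_\nu$-isotypic part to the $W_{\bar\nu}$-isotypic part, which gives (2).

For (3), write $\cC(\nu)=N|\nu|+2\kappa(\nu)$, where $\kappa(\nu)$ is the sum of the contents of the boxes of $\nu$. By \eqref{eq:cas}, $\Om_{ij}$ acts on $M^{ij}_\nu$ by $\kappa(\nu)-\kappa(\mu^i)-\kappa(\mu^j)$. In an $m\times p$ rectangle
$$\kappa(\bar\nu)=\kappa(\nu)+(p-m)\bigl(mp/2-|\nu|\bigr).$$
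Applying this to $\nu$, $\mu^i$ and $\mu^j$, and using (2), gives (3). The last assertion follows from (1), (3) and \eqref{eq:q6j}.
\end{proof}

\section{One degree of freedom}

Now let $\la,\mu^1,\mu^2,\mu^3$ be any dominant weights of $\GL_N$, and put
$$M_k=M(k\la;k\mu^1,k\mu^2,k\mu^3),\qquad M=M_1,\qquad d=\dim M-1.$$

\begin{thm}\label{thm:main}
Suppose that $M\neq0$ and $\dim M_k=O(k)$. Then either each of the pairs $12$, $23$, $13$ has only one intermediate weight in $M$, or the following holds.
\begin{enumerate}
\item For each pair $ij$ there are a weight $\nu_{ij}$ and a positive root $\ga_{ij}$ such that the intermediate weights are $\nu_{ij}+l\ga_{ij}$, $0\le l\le d$. All the coupling spaces are lines.
\item Put $e_{ij}=(\nu_{ij}+\rho,\ga_{ij})-1$ and
$$a=d+e_{23},\qquad b=d+e_{13},\qquad c=d+e_{12}.$$
There is a unitary isomorphism $M\cong M_{abcd}$ which matches the three operators $\Om_{ij}$ up to additive scalars. It takes the line $M^{ij}_\nu$ to the $ij$ coupling line with $\SU(2)$ label $(\nu+\rho,\ga_{ij})-1$.
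\end{enumerate}
In the second case, for all $0<q\le1$, the $6j$-symbols of $M$ equal the $U_q(\mathfrak{sl}_2)$ symbols with outer labels $a,b,c,d$, up to the phases of the basis vectors.
\end{thm}

The hypothesis holds, for example, for arbitrary $\la$ when two of the $\mu^i$ are single rows and the third is any rectangle. Indeed, by Pieri's rule, a rectangle times a row is a multiplicity-free sum indexed by one integer, and multiplying by the second row is again multiplicity-free. This already includes the symmetric powers and duals mentioned in the introduction. The hypothesis also holds whenever $\dim M=2$, since then $\dim M_k=k+1$ \cite{Sh}.

The proof has three steps:

$\bullet$ Realise the Casimirs as differential operators on a projective line.

$\bullet$ Find their leading terms by Katz's algorithm.

$\bullet$ Fix the remaining terms using triangularity, integrality and unitarity.

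There is nothing to prove if $d=0$, so assume $d\ge1$. Let $V_{\mu^4}=V_\la^*$. By Borel--Weil there is a product $X$ of four partial flag varieties of $\C^N$, with an ample line bundle $L$, such that $M_k=H^0(X,L^k)^G$. Let
$$\pi:X^{ss}\to Y=\operatorname{Proj}\bigoplus_k M_k$$
be the quotient. Since $k+1\le\dim M_k=O(k)$, the variety $Y$ is a curve. It is normal and unirational, so $Y\cong\mathbb{P}^1$. The sheaf $\cL_k=(\pi_*L^k)^G$ is torsion-free of rank one, hence a line bundle, and $H^0(Y,\cL_k)=M_k$. We denote its degree by $d_k$. (This much is as in \cite{Sh}.)

Each $\Om_{ij}$ is a $G$-invariant differential operator of order at most two on $L^k$. It therefore acts on $\cL_k$. As order is defined by commutators with functions, it is again a differential operator of order at most two, and its symbol at a covector $df$ is the original symbol at $d(\pi^*f)$. The sum of the three operators is still a scalar.

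To compute the symbols, take $z\in X^{ss}$ and a covector $df$ at $\pi(z)$. Define matrices $A_1,\dots,A_4$ by
\begin{equation}\label{eq:res}
\tr(A_i\xi)=(\xi^{(i)}\pi^*f)(z),\qquad\xi\in\mathfrak{gl}_N,
\end{equation}
where $\xi^{(i)}$ acts on the $i$th flag. Then $A_i$ strictly lowers the $i$th flag of $z$. As $\pi^*f$ is invariant, the $A_i$ sum to zero and commute with the stabiliser of $z$. The symbol of $\Om_{ij}$ is $\si_{ij}=\tr(A_iA_j)$, and the third order symbol of $[\Om_{12},\Om_{23}]$ is $\pm\tau$, where $\tau=\tr(A_1[A_2,A_3])$. These are functions on $T^*Y$, independent of $k$.

We need two facts. Order weights lexicographically.

\begin{prop}\label{prop:flag}
For each pair $ij$, either every $M_k$ has only one intermediate weight, or there are a point $s_{ij}\in Y$ and a vector $\ga_{ij}>0$ in $\Z^N$ with the following property. The intermediate weights of $M_k$ form a progression $\nu+l\ga_{ij}$, $0\le l\le d_k$, and the coupling spaces with index at most $l$ span the space of sections vanishing to order at least $d_k-l$ at $s_{ij}$.
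\end{prop}

\begin{prop}\label{prop:symbol}
Either all the $\si_{ij}$ vanish, or $Y$ has a coordinate $x$ in which, with $\partial=d/dx$,
$$\si_{12}=x(x-1)\,\partial^2,\qquad\si_{23}=x^2(1-x)\,\partial^2,\qquad\si_{13}=x(x-1)^2\,\partial^2 .$$
\end{prop}

We first deduce the theorem, and then prove the two propositions.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix a pair $ij$ and take $k$ with $d_k\ge2$. In the first case of Proposition \ref{prop:flag}, $\Om_{ij}$ is a scalar on $M_k$, so $\si_{ij}=0$.

In the second case put $s_{ij}$ at infinity, so that $M_k$ is the space of polynomials of degree at most $d_k$. Then $\Om_{ij}$ does not raise degrees. Applying it to $1,x,x^2$ shows that its coefficients of $\partial^2,\partial,1$ have degrees at most $2,1,0$. By \eqref{eq:cas} its eigenvalue in degree $l$ is
\begin{equation}\label{eq:eig}
\tfrac12(\ga_{ij},\ga_{ij})\,l^2+(\nu+\rho,\ga_{ij})\,l+\text{constant}.
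\end{equation}
So $\si_{ij}$ has a zero of order exactly two at $s_{ij}$, with leading coefficient $(\ga_{ij},\ga_{ij})/2$.

If all the symbols vanish we thus have the first alternative of the theorem. Otherwise Proposition \ref{prop:symbol} gives
$$s_{12}=\infty,\qquad s_{23}=0,\qquad s_{13}=1,\qquad(\ga_{ij},\ga_{ij})=2.$$
The entries of $\ga_{ij}$ sum to zero, since all intermediate weights have the same sum. So $\ga_{ij}$ is a positive root. This proves (1), and shows that the $e_{ij}$ are non-negative integers.

\smallskip\noindent\emph{The operators.}
Now take $k=1$. The bounds on the degrees of the coefficients still hold: for $\partial^2$ because the symbol is independent of $k$, and for the others by applying the operator to $1$ and $x$. Hence, for some numbers $r_0,r_1$,
$$\Om_{12}=x(x-1)\partial^2+\bigl((r_0+1)(x-1)+(r_1+1)x\bigr)\partial+\text{constant}.$$
Its local exponents at $s=0,1$ are $0$ and $-r_s$, and it does not lower the order of vanishing at $\infty$. The other two operators have the same form in suitable coordinates.

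At each $s\in\{0,1,\infty\}$ one of the three operators does not lower the order of vanishing. Since their sum is a scalar, the other two have the same exponents $0,-r_s$ there. So there are just three parameters $r_0,r_1,r_\infty$. Comparison with \eqref{eq:eig} gives
\begin{equation}\label{eq:er}
e_{12}=r_0+r_1,\qquad e_{23}=r_1+r_\infty,\qquad e_{13}=r_0+r_\infty .
\end{equation}
Let $P$ and $Q$ be $\Om_{12}$ and $\Om_{23}$ minus their lowest eigenvalues. On the polynomials of degree at most $d$ we obtain
\begin{equation}\label{eq:PQ}
\begin{aligned}
P\,x^l&=l(l+e_{12}+1)\,x^l-l(l+r_0)\,x^{l-1},\\
Q\,x^{d-l}&=l(l+e_{23}+1)\,x^{d-l}-l(l+r_\infty)\,x^{d-l+1}.
\end{aligned}
\end{equation}
(This is a familiar model of the Racah algebra, cf.\ \cite{GVZ}.)

\smallskip\noindent\emph{The $r_s$ are integers.}
If not, then by \eqref{eq:er} they all lie in $\frac12+\Z$. Each $V_{\mu^i}$ has a lattice stable under all the $E_{rs}$, and the eigenvalues \eqref{eq:cas} are integers. So $P$ and $Q$ preserve a lattice spanning $M$, and hence so do
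$$P'=\prod_{l=1}^d\bigl(P-l(l+e_{12}+1)\bigr),\qquad Q'=\prod_{l=1}^d\bigl(Q-l(l+e_{23}+1)\bigr).$$
By \eqref{eq:PQ}, $Q'$ sends $1$ to a multiple of $x^d$, and $P'$ sends $x^d$ to a multiple of $1$. The resulting eigenvalue of $P'Q'$ is
$$(d!)^2\prod_{l=1}^d(l+r_0)(l+r_\infty).$$
Its $2$-adic valuation is $2v_2(d!)-2d<0$, so it is not an algebraic integer. This is a contradiction.

\smallskip\noindent\emph{The $r_s$ are non-negative.}
By symmetry it suffices to treat $r_0$. Suppose $r_0\le-1$, so that $r_1,r_\infty>0$ by \eqref{eq:er}. Write $e=e_{12}$. The monic eigenvectors $\phi_l$ of $P$ are orthogonal, with $\deg\phi_l=l$, $\phi_0=1$ and $\phi_1=x-(r_0+1)/(e+2)$.

Let $\ell(h)$ be the coefficient of $\phi_0$ in $h$. From $\ell\circ P=0$ we get $\ell(x^l)=\frac{l+r_0}{l+e+1}\,\ell(x^{l-1})$. Substituting in \eqref{eq:PQ} gives
$$\ell(Q\phi_1)=-\frac{(r_0+1)(r_1+1)(d+e+2)(d+e+2+r_\infty)}{(e+2)^2(e+3)}\ \ge0 .$$
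On the other hand the coefficient of $\phi_1$ in $Q\phi_0$ is $-d(d+r_\infty)$. As $Q$ is self-adjoint,
$$\ell(Q\phi_1)\,\|\phi_0\|^2=-d(d+r_\infty)\,\|\phi_1\|^2<0,$$
which is a contradiction.

\smallskip\noindent\emph{Comparison with $\SU(2)$.}
We now have
$$a=d+r_1+r_\infty,\qquad b=d+r_0+r_\infty,\qquad c=d+r_0+r_1$$
with all $r_s\in\Z_{\ge0}$. So $a+b+c+d$ is even, $|a-b|\le c-d=e_{12}$ and $c+d\le a+b$. By the Clebsch--Gordan rule the $12$ labels of $M_{abcd}$ are $e_{12}+2l$, $0\le l\le d$, and similarly for the other pairs.

Everything above applies to $M_{abcd}$, viewed as a multiplicity space for $\GL_2$, and yields the same $d$ and the same $e_{ij}$. Thus $M$ and $M_{abcd}$ are both isomorphic to the module \eqref{eq:PQ}.

This module is irreducible. Indeed $Q$ raises every degree below $d$ by exactly one, so $1$ is a cyclic vector. Also $1$ spans an eigenspace of $P$, so it lies in any given submodule or in its orthogonal complement. By Schur's lemma the isomorphism $M\cong M_{abcd}$ can be rescaled to be unitary. It matches $\Om_{13}$ too, up to a scalar, as the three Casimirs have scalar sum. The coupling lines are the eigenlines of the Casimirs, in increasing order of $l$, and $(\nu_{ij}+l\ga_{ij}+\rho,\ga_{ij})-1=e_{ij}+2l$. This proves (2). The last assertion follows from \eqref{eq:q6j}.
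\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:flag}]
We use Popov's filtration by highest weights \cite{Po}. The section ring $\bigoplus_kH^0(X,L^k)$ is a domain. It is graded by the weights of the diagonal torus acting on the factors $i$ and $j$ only. For $u\ne0$ let $w(u)$ be the largest weight occurring in $u$. Then
$$w(uu')=w(u)+w(u'),\qquad w(u+u')\le\max\bigl(w(u),w(u')\bigr).$$

An element $u\in M_k$ can be viewed as a $G$-map from the dual of the other two factors to $V_{k\mu^i}\otimes V_{k\mu^j}$. If $u$ is a non-zero element of the coupling space with label $\nu$, the image of this map is a non-zero sum of copies of $V_\nu$, so $w(u)=\nu$. Hence the coupling spaces with label at most $\nu$ span the subspace of $M_k$ where $w\le\nu$.

The formula $u/u'\mapsto w(u')-w(u)$, for $u,u'$ in the same $M_k$, defines a valuation of the field $\C(Y)$ which is trivial on $\C$. Since $Y\cong\mathbb{P}^1$, it is either trivial or equal to $\ga\cdot\operatorname{ord}_s$ for some point $s$ and some $\ga>0$. These are the two cases of the statement, because the sections of $\cL_k$ have exactly the orders $0,\dots,d_k$ at $s$.
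\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:symbol}]
Suppose $\si_{12}\ne0$. This is enough: if some other symbol is non-zero, the result for the relabelled factors shows that all three are.

We use the standard description of $Y$ (see \cite{Ki}). Its points are the isomorphism classes of direct sums of stable quadruples of weighted flags, of slope zero. A stable quadruple has only scalar endomorphisms. The dimensions of its subspaces form a dimension vector $\beta$ on the four-legged tree. The stable quadruples of type $\beta$, if there are any, have an irreducible moduli space $Y_\beta$ of dimension $1-\chi(\beta)$.

So $Y$ is covered by finitely many direct sum maps $Y_{\beta_1}\times\cdots\times Y_{\beta_r}\to Y$, each with finite fibres. One of them is dominant. For that one, a single factor $Y_\beta$ is a curve and the other factors are points. Then $Y_\beta\to Y$ is injective with cofinite image, and $\chi(\beta)=0$. Thus $\beta$ is an isotropic Schur root, and so is indivisible \cite[Theorem 3.8]{Sc}.

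Evaluate \eqref{eq:res} at such a direct sum $z$. The $A_i$ commute with the torus scaling the summands, so they are block diagonal. Their blocks on a rigid summand vanish, because $\pi$ is locally constant when only the flags of that summand move. So $\si_{ij}$ and $\tau$ may be computed on the summand $K$ of type $\beta$.

Let $K=F_i^0\supseteq F_i^1\supseteq\cdots$ be its flags, so that $A_iF_i^h\subseteq F_i^{h+1}$. Place $F_i^h$ at the $h$th vertex of the $i$th leg. The inclusions and the maps $(-1)^hA_i:F_i^h\to F_i^{h+1}$ form a star of dimension $\beta$, with residues $A_i|_K$ and only scalar endomorphisms. Its isomorphism class determines the point of $Y$. Where $\si_{12}\neq0$ it also determines the covector, since the $A_i$ depend linearly on the covector and automorphisms of the quadruple are scalar.

One of the classes in Lemma \ref{lem:star} contains the stars of all covectors in a dense open subset of $T^*Y$. Hence $(\si_{12},\si_{23},\tau)$ is a generically injective map from $T^*Y$ to the irreducible surface
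$$\tau^2=4\,\si_{12}\,\si_{23}\,(\si_{12}+\si_{23}).$$
It is therefore birational, and $(\si_{12},\si_{23}):T^*Y\to\C^2$ has degree two. Both symbols are quadratic on the fibres, so this degree is twice the degree of the function $x=-\si_{23}/\si_{12}$ on $Y$. Thus $x$ is a coordinate.

Write $\si_{12}=g(x)\partial^2$. Then $\si_{23}=-xg\,\partial^2$ and $\si_{13}=(x-1)g\,\partial^2$. The symbol of the commutator $[\Om_{12},\Om_{23}]$ is $-2g^2\partial^3$. So \eqref{eq:cubic} reads $4g^4=4x(x-1)g^3$, and $g=x(x-1)$.
\end{proof}

\begin{rmk}
As a check, take $\C^N\otimes\C^N\otimes(\C^N)^*\to\C^N$. Here $d=1$, $e_{12}=0$ and $e_{23}=e_{13}=N-2$, so $(a,b,c,d)=(N-1,N-1,1,1)$. The squared $6j$-symbol between the two lowest intermediate weights is $(N-1)/2N$ on both sides.
\end{rmk}

\begin{rmk}
The growth condition is necessary. Suppose that every $M_k$, with its Casimirs, is an $\SU(2)$ multiplicity space up to scalar shifts. Then the spectrum of $\Om_{12}$ has diameter at least $(\dim M_k-1)^2$. Since $\|\Om_{12}\|=O(k^2)$, it follows that $\dim M_k=O(k)$.
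\end{rmk}

\begin{rmk}
By \eqref{eq:eig}, the spectra of the three Casimirs up to shifts determine $d$ and the $e_{ij}$. For $q<1$ the eigenvalues of the $R$-matrices have absolute values $q^{\Om_{ij}}$, up to a common factor. So the eigenvalue hypothesis holds among all the data in the second case of Theorem \ref{thm:main}. We make no claim about it for more degrees of freedom, and we have not considered roots of unity or groups of other types.
\end{rmk}

\end{document}
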